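# Static sine-Gordon solitons on metric graphs: Stability, counting and critical fields for arbitrary topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary sine-Gordon equation on finite metric graphs with flux-conserving vertex conditions and given magnetic fields at the free ends. The Morse index of the elliptic-function solutions is expressed through an explicit finite matrix. For commensurate Josephson lengths, the number of nondegenerate solutions of each index is an explicit constant times the product of the bond lengths, up to a remainder of optimal order. For generic Josephson lengths, a branched tree in a uniform nonzero field has infinitely many stable solutions, whatever its bond lengths. Sharp critical fields are found for generic networks and for all networks of identical Y-junctions.

## I. Introduction

Nonlinear waves in branched structures are commonly described by evolution equations on metric graphs. An important example is a network of long Josephson junctions, whose phase difference satisfies the sine-Gordon equation on every bond. Such networks were proposed as logic circuits [1] and occur at tricrystal boundaries [2]. For a single junction, the static states in a magnetic field were studied in Ref. [3] and classified, together with their stability, in Refs. [4,5].

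Much less is known for branched junctions. Sabirov, Rakhmanov, Matrasulov and Susanto [6] found exact solutions on a three-bond star and on a particular tree. Their solutions have one elliptic modulus on all bonds and require special relations between the lengths, fields and nonlinearity coefficients. Stability was examined numerically. Current-carrying states of a Y-junction, again with a common modulus, were treated in Ref. [7]. Angulo Pava and Plaza developed a rigorous instability theory for kink-type profiles on Y-junctions made of half-lines [8] and on tadpole graphs [9]. To our knowledge, neither the number of stable states nor the exact range of fields that supports them has been determined, even for a finite Y-junction.

In this paper we treat general graphs, with an independent length and modulus on each bond. We obtain:

- an exact index formula and stability criterion (Theorem 1);
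- an asymptotic formula for the number of solutions of each index, for commensurate Josephson lengths (Theorem 2);
- sharp critical fields and infinitely many stable solutions, for generic Josephson lengths (Theorem 3);
- sharp critical fields for every network of identical Y-junctions (Theorem 4).

Several ideas come from earlier work. The link between zero modes and the length regarded as a function of the first integral is known for inhomogeneous junctions on a line [10]. Our vertex equations resemble the locking equations of an oscillator ring [11], and a convex locking region appears in Ref. [12]. Our counting of lattice points follows the method of Ref. [13].

Section II formulates the problem and solves it on the bonds. Section III deals with stability and Section IV with the number of solutions. Section V applies the method to critical fields, and Section VI concludes.

## II. Vertex boundary conditions and exact solutions for arbitrary graphs

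Take a finite connected graph with $m$ bonds. Cycles and multiple bonds are allowed, but no bond joins a vertex to itself. Vertices of degree one are called *ends*, and the others *branching points*. We assume that there is at least one end.

On the bond $e$ we have $\lambda_e^2\phi_e''=\sin\phi_e$ for $0<x<L_e$, where $\lambda_e>0$ is the Josephson length. With $y=x/\lambda_e$, $\ell_e=L_e/\lambda_e$ and $u_e(y)=\phi_e(x)$, this becomes
$$u_e''=\sin u_e,\qquad 0<y<\ell_e. \tag{1}$$
We call $b=u'/2$ the field. Put $\sigma_{ev}=-u_e(0)$ if $e$ starts at the vertex $v$, and $\sigma_{ev}=u_e(\ell_e)$ if it terminates there. The field must have a common value $b_v$ on all bonds meeting at $v$, and
$$\Phi_v\equiv\sum_{e\ni v}\lambda_e\sigma_{ev}=0\ \text{ at branching points},\qquad b_v=h_v\ \text{ at ends}. \tag{2}$$
For a star these are the conditions of Ref. [6], with $h_j=\lambda_jH_j$. The relative sign of incoming and outgoing bonds, absent from the tree conditions of Ref. [6], makes the problem variational.

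We identify solutions that differ on each bond by a constant in $2\pi\mathbb Z$. Let $V$ be the set of branching points and $\delta_v$ the coordinate vectors of $\mathbb R^V$, with $\delta_v=0$ for an end. Let $\Lambda\subset\mathbb R^V$ be the group generated by the vectors $\lambda_e(\delta_w-\delta_v)$, where $e$ runs from $v$ to $w$. Adding constants in $2\pi\mathbb Z$ changes $\Phi=(\Phi_v)$ by an arbitrary element of $2\pi\Lambda$. Hence the condition $\Phi=0$ may be replaced by
$$\Phi\in2\pi\Lambda. \tag{3}$$

Equation (1) has the first integral $p_e=b^2-\sin^2(u_e/2)\ge-1$. Therefore
$$p_e+\sin^2(\sigma_{ev}/2)=b_v^2\qquad\text{for all }e\ni v. \tag{4}$$
If $d(v,w)$ is the least number of bonds in a path from $v$ to $w$, it follows that
$$|b_v^2-b_w^2|\le d(v,w). \tag{5}$$

We list the solutions on a bond, modulo $2\pi$ [4,6], together with a primitive $G$ of $b^{-2}$. We write $k'^2=1-k^2$ and $E(\zeta)=\int_0^\zeta\mathrm{dn}^2$.

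### A. Solutions of type I

For $-1<p<0$, put $k^2=1+p$ and $\zeta=y-y_0$. Then
$$u=\pi\pm2\arcsin(k\,\mathrm{sn}\,\zeta),\qquad b=\pm k\,\mathrm{cn}\,\zeta,\qquad G=\frac{k'^2\zeta-E(\zeta)+\mathrm{sn}\,\zeta\,\mathrm{dn}\,\zeta/\mathrm{cn}\,\zeta}{k^2k'^2}.$$
We include in type I the constant solutions and the kinks, for which $p=0$, $b=\pm\,\mathrm{sech}\,\zeta$ and $G=\zeta/2+\frac14\sinh2\zeta$. A solution of type I stays in an interval of length at most $2\pi$.

### B. Solutions of type II

For $p>0$, put $k^2=1/(1+p)$ and $\zeta=(y-y_0)/k$. Then
$$u=\pi\pm2\,\mathrm{am}\,\zeta,\qquad b=\pm\frac{\mathrm{dn}\,\zeta}{k},\qquad G=\frac{k^3}{k'^2}\Big(E(\zeta)-k^2\frac{\mathrm{sn}\,\zeta\,\mathrm{cn}\,\zeta}{\mathrm{dn}\,\zeta}\Big).$$
The field has no zeros, and by the symmetry $u\to-u$ it suffices to describe $b>0$. Define
$$\tau(\sigma,p)=\int_0^\sigma\frac{d\theta}{2\sqrt{p+\sin^2(\theta/2)}},\qquad T(p)=\tau(2\pi,p)=2kK(k),\qquad\rho(p)=\frac1{T(p)},$$
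where $K$ is the complete elliptic integral. The fluxon density $\rho$ is an increasing diffeomorphism of $(0,\infty)$.

On a bond joining $v$ and $w$,
$$\ell_e=\tau(\sigma_{ev},p_e)+\tau(\sigma_{ew},p_e). \tag{6}$$
Let $\bar\sigma\in(-\pi,\pi]$ be $\sigma$ reduced modulo $2\pi$, and put $r_e=\rho(p_e)$. Then Eq. (6) reads
$$\ell_er_e=n_e+\vartheta_e,\qquad\vartheta_e=r_e\big[\tau(\bar\sigma_{ev},p_e)+\tau(\bar\sigma_{ew},p_e)\big],\qquad|\vartheta_e|\le1, \tag{7}$$
with an integer fluxon number $n_e$. Conversely, any $p_e>0$, $\bar\sigma_{ev}$, $\bar\sigma_{ew}$ and $n_e$ obeying (7) determine one increasing solution on the bond. Thus Eqs. (3), (4) and (7), with $b_v=h_v$ at the ends, describe all solutions with positive field that are of type II on every bond.

## III. Stability of solutions

The solutions are the critical points, under the constraints $\Phi_v=0$, of the Gibbs functional
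$$\Omega_G=\sum_e\lambda_e\int_0^{\ell_e}\Big(\tfrac12u_e'^2+1-\cos u_e\Big)dy-2\sum_{\text{ends }v}\lambda_eh_v\sigma_{ev}.$$
Its second variation is
$$Q[\psi]=\sum_e\lambda_eQ_e[\psi],\qquad Q_e[\psi]=\int_0^{\ell_e}(\psi_e'^2+\psi_e^2\cos u_e)\,dy.$$
The boundary values $\xi_{ev}$ are formed from $\psi$ as $\sigma_{ev}$ is formed from $u$. They satisfy
$$\sum_{e\ni v}\lambda_e\xi_{ev}=0\quad\text{at branching points}. \tag{8}$$
On a star, $Q$ is the form of the Sturm–Liouville problem of Ref. [6]. The *index* of a solution is the number of negative eigenvalues. The solution is *nondegenerate* if zero is not an eigenvalue, and *stable* if all eigenvalues are positive. Nondegenerate solutions are isolated, by the implicit function theorem.

Suppose that no $b_v$ vanishes. Let $\nu_e$ be the number of zeros of $b$ on $e$, and put
$$R_e=G(\ell_e)-G(0),\qquad\Delta_e=\frac{\xi_{ev}}{b_v}+\frac{\xi_{ew}}{b_w},\qquad A_v=\sum_{e\ni v}\lambda_e\,\xi_{ev}^2\sin\sigma_{ev}.$$
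The *vertex forms* $A_v$, and all other forms in $\xi$, are restricted by (8). Define
$$\hat Q(\xi)=\sum_v\frac{A_v}{2b_v}+\sum_e\frac{\lambda_e\Delta_e^2}{R_e}, \tag{9}$$
where the first sum includes the ends.

We also need the linearization of Eq. (4),
$$\delta p_e+\tfrac12\xi_{ev}\sin\sigma_{ev}=\delta(b_v^2), \tag{10}$$
whose right side is zero at an end. For $\delta p=0$ it says that $\xi$ lies in the kernel of $A_v$. So if all $A_v$ are nondegenerate, Eqs. (2) and (4) locally determine $\sigma$ as a smooth function of $p=(p_e)$. The right side of (6) then becomes a function $\mathcal L_e(p)$.

**Theorem 1.** *Consider a solution whose field vanishes at no vertex.*

*(a) It is stable if and only if every bond has either $\nu_e=0$, or $\nu_e=1$ and $R_e<0$, and $\hat Q$ is positive definite. If no $R_e$ is zero, then $Q$ and $\hat Q$ have the same nullity and*
$$\operatorname{ind}u=\sum_e\nu_e-\#\{e:R_e<0\}+\operatorname{ind}\hat Q.$$

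*(b) Suppose that all bonds are of type II, $b>0$, and all $A_v$ are nondegenerate. Then the matrix $J_{ef}=\lambda_e\,\partial\mathcal L_e/\partial p_f$ is symmetric. The solution is nondegenerate exactly when $J$ is invertible, and in that case*
$$\operatorname{ind}u=\sum_v\operatorname{ind}A_v-\#\{\text{positive eigenvalues of }J\}. \tag{11}$$

*Proof.* (a) The equation $\psi''=\psi\cos u$ has the smooth solutions $b$ and $\chi=b\,(G-G(0))$, with Wronskian one. If $R_e=0$, then $\chi$ vanishes at both ends of $e$ and $Q_e[\chi]=0$, which excludes stability. Assume now that all $R_e\ne0$.

The function $G$ increases, and it runs from $-\infty$ to $+\infty$ between consecutive zeros of $b$. Hence $\chi$ has $\nu_e$ interior zeros if $R_e>0$, and $\nu_e-1$ if $R_e<0$. By Sturm's theorem this number is the index of $Q_e$ with Dirichlet conditions, and that form is nondegenerate.

Write $\psi=\psi_0+\psi_1$, where $\psi_0$ vanishes at the vertices and $\psi_1=b(\alpha+\beta G)$ on each bond. The two parts are $Q$-orthogonal, and the boundary values give $\beta R_e=\Delta_e$. Using $b'=\frac12\sin u$, we find
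$$Q_e[\psi_1]=\big[\psi_1\psi_1'\big]_0^{\ell_e}=\frac{\Delta_e^2}{R_e}+\frac{\sin\sigma_{ev}}{2b_v}\xi_{ev}^2+\frac{\sin\sigma_{ew}}{2b_w}\xi_{ew}^2. \tag{12}$$
Summing over the bonds proves (a).

(b) Here all $R_e>0$. For $t\in\mathbb R^m$ consider
$$\tilde Q(\xi,t)=\sum_v\frac{A_v}{2b_v}+\sum_e\lambda_e(2t_e\Delta_e-R_et_e^2)=\hat Q(\xi)-\sum_e\lambda_eR_e\Big(t_e-\frac{\Delta_e}{R_e}\Big)^2.$$
This form has index $m+\operatorname{ind}u$ and the same nullity as $Q$.

Now eliminate $\xi$ instead of $t$. The condition of stationarity in $\xi$ is Eq. (10) with $\delta p=t$. Differentiating (6) gives $\delta\mathcal L_e=\frac12(\Delta_e-R_et_e)$. So the reduced form in $t$ has gradient $4Jt$, and $J$ is symmetric. Thus $\tilde Q$ is congruent to the direct sum of the forms $A_v/2b_v$ and $2J$. Comparing the two reductions proves (b). ∎

Equation (12) has a consequence that we use repeatedly:

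**(P)** If $b>0$ on a bond and $\sin\sigma>0$ at both of its vertices, then $Q_e$ is positive definite with no boundary conditions imposed.

As an example, take the solution of type II, case I, in the 2016 version of Ref. [6], the only one reported there as stable. It has $\sin\sigma_{ev}=0$ at all six bond ends. Then $\hat Q$ is a sum of three independent squares on a five-dimensional space. The lowest eigenvalue is therefore exactly zero, with multiplicity two, and this solution is only marginal.

## IV. Number of solutions

Let the $\lambda_e$ be commensurate, and choose the unit of length so that they are integers. Let $g_v$ be the greatest common divisor of those meeting at $v$, and put $\Lambda_0=\prod_{v\in V}g_v\mathbb Z$. A path from $v$ to an end shows that a nonzero multiple of $\delta_v$ lies in $\Lambda$. Hence $\Lambda$ has finite index $\kappa$ in $\Lambda_0$. For stars, and for graphs with equal $\lambda_e$, we have $\kappa=1$.

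Given $p$, a *state* of the vertex $v$ is a solution $(\bar\sigma_{ev},b_v^2)$ of Eq. (4), with $\sum_{e\ni v}\lambda_e\bar\sigma_{ev}\in2\pi g_v\mathbb Z$ at a branching point and $b_v^2=h_v^2$ at an end. This local problem does not involve the bond lengths. Set
$$M_v(z;p)=\sum z^{\operatorname{ind}A_v},$$
where the sum runs over the states with nondegenerate $A_v$. At an end, $M_v=1+z$ for $h_v^2-1<p_e<h_v^2$, and $M_v=0$ otherwise.

Let $N_j$ be the number of nondegenerate solutions of index $j$, of all types. In particular, $N_0$ is the number of stable solutions. Write $\Pi=\prod_e\ell_e$ and $\ell_*=\min_e\ell_e$.

**Theorem 2.** *Let the $\lambda_e$ be commensurate and all $h_v>0$. For each $j$, uniformly in the lengths $\ell_e\ge1$,*
$$N_j=C_j\Pi+O(\Pi/\ell_*),\qquad\sum_jC_jz^j=\frac1\kappa\int_{(0,\infty)^m}\prod_vM_v(z;p)\prod_ed\rho(p_e). \tag{13}$$

The proof uses sets *definable* in the structure $\mathbb R_{\rm an,exp}$. These are built from polynomials, the exponential and analytic functions restricted to compact boxes, by finitely many equations, inequalities, Boolean operations and projections. A function is definable if its graph is, and then so are its derivatives. We need three known facts.

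- **(F1)** In a definable family of sets, the number of connected components is bounded independently of the parameters [14].
- **(F2)** Suppose a definable set has finite fibres over almost all points of an open box $Y$. Then there is a relatively closed definable null set $Z\subset Y$, which can be taken to contain any given definable null set, such that over each component of $Y\setminus Z$ the set is a finite disjoint union of graphs of definable $C^1$ maps [14].
- **(F3)** Volumes in a globally subanalytic family of sets are, where finite, polynomials in globally subanalytic functions and their logarithms [15].

By (F3), the length $\int d\theta/(2\sqrt{p+\sin^2(\theta/2)})$ of a monotone arc is a definable function of $p$ and of the limits, provided these stay in a fixed bounded interval.

*Proof of Theorem 2.* By (4) and (5), every bond of type II has $r_e<r_*=\rho(\max_vh_v^2+m)$. The same bound holds wherever the integrand in (13) is nonzero. Put $Y=(0,r_*)^m$.

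*Step 1: a uniform bound.* Take a nondegenerate solution of index $j$ and a bond on which $b\not\equiv0$. If $b$ has $\nu$ zeros on the closed bond, its restrictions to the intervals between them span a space of dimension $\nu-1$ on which $Q=0$. Hence $\nu\le j+1$.

Label the solution by its set of type I bonds and, on each other bond, by the sign of $b$ and the integer $n_e$. By (7), $|n_e|\le\ell_er_*+1$.

Now consider all data $(\bar\sigma_{ev},b_v)$ that have a given label, obey this bound on the zeros, and solve the problem with $\Phi=0$ relaxed to $\Phi\in2\pi\Lambda_0$. They form a definable family with real parameters $\ell$ and $n$. Indeed, a type II bond imposes Eq. (7). A type I bond carries either a constant or at most $j+2$ monotone arcs, which can be placed in $[-3\pi,3\pi]$ and whose lengths add up to $\ell_e$.

Since $\Lambda_0$ is discrete, nondegenerate solutions are isolated points of these sets. By (F1), each label carries $O(1)$ of them. Only $O(\Pi/\ell_*)$ labels contain a type I bond. It therefore remains to count solutions that are of type II on every bond. These have $b>0$, because $b$ is continuous and has no zeros.

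*Step 2: sheets.* At a branching point, consider the map $(b_v^2,\sigma_{ev})\mapsto(p_e)_{e\ni v}$ given by (4) at fixed $\Phi_v$. By (10), its critical points are the states with degenerate $A_v$. By Sard's theorem, for almost every $r\in Y$ all states of all vertices are nondegenerate, and hence finite in number.

Apply (F2), with the exceptional values of $r$ included in $Z$. Over each of the finitely many components $U$ of $Y\setminus Z$, the choices of one state at every vertex form finitely many $C^1$ *sheets* $\bar\sigma(r)$. The number $\sum_v\operatorname{ind}A_v$ is constant on a sheet, and we call it the index of the sheet. The generating polynomial of the sheets over $U$ is $\prod_vM_v$.

On a sheet, $\big(\sum_{e\ni v}\lambda_e\bar\sigma_{ev}\big)_{v\in V}=2\pi q$ with a constant $q\in\Lambda_0$. If $w(e)$ is the terminal vertex of $e$, condition (3) becomes
$$q+\sum_en_e\lambda_e\delta_{w(e)}\in\Lambda. \tag{14}$$
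The vectors $\lambda_e\delta_v$ with $v\in e$ generate $\Lambda_0$, and the two belonging to one bond are congruent modulo $\Lambda$. So the sum in (14) maps $\mathbb Z^m$ onto $\Lambda_0/\Lambda$. The admissible $n$ thus form a coset of a sublattice of index $\kappa$.

*Step 3: exceptional fluxon numbers.* Let $X$ be the union of $Z$, $\partial Y$ and the set of points at which
$$|\partial\vartheta_e/\partial r_f|>\ell_f/(2m)$$
for some sheet and some $e,f$. On a line in the direction $f$, this inequality holds on $O(1)$ intervals, by (F1). Each has length at most $4m/\ell_f$, because $|\vartheta_e|\le1$. Hence $\operatorname{vol}X=O(1/\ell_*)$.

Write $\ell X=\{(\ell_er_e):r\in X\}$. For every fixed $a>0$,
$$\operatorname{vol}\big(\ell X+[-a,a]^m\big)=O(\Pi/\ell_*). \tag{15}$$
To see this, thicken $\ell X$ in one coordinate at a time. By (F1), thickening in the direction $f$ adds length $O(1)$ to each line in that direction that meets the set. It therefore adds volume $O(\Pi/\ell_f)$.

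Call $n\in\mathbb Z^m$ exceptional if the cube $n+[-1,1]^m$ meets $\ell X$. By (15) and Step 1, the exceptional $n$ contribute $O(\Pi/\ell_*)$ to $N_j$.

*Step 4: the other fluxon numbers.* If $n$ is not exceptional, its cube either misses $\ell Y$, so that (7) has no solution, or lies in one $\ell U$. In the second case fix a sheet over $U$.

In the variables $\ell_er_e$, the map $n+\vartheta$ sends the cube into itself. Its Jacobian $\Theta_{ef}=\ell_f^{-1}\partial\vartheta_e/\partial r_f$ has absolute row sums at most $1/2$. By the contraction principle, (7) has exactly one solution on the sheet. It solves the problem on the graph exactly when (14) holds.

To find its index, differentiate $\mathcal L_e=(n_e+\vartheta_e)/r_e$. This gives
$$-J=D_1(I-\Theta)D_2,\qquad D_1=\operatorname{diag}(\lambda_e/r_e),\qquad D_2=\operatorname{diag}\big(\ell_e\rho'(p_e)\big).$$
The symmetric matrix $(D_1D_2)^{-1/2}(-J)(D_1D_2)^{-1/2}$ is similar to $I-\Theta$, so its eigenvalues lie in $[1/2,3/2]$. Thus $J$ is negative definite. By (11), the solution is nondegenerate and has the index of its sheet.

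*Step 5: summation.* Tile $\mathbb R^m$ by half-open lattice cubes of side $\kappa$. Each contains $\kappa^{m-1}$ points obeying (14). By (15), only $O(\Pi/\ell_*)$ tiles meet the boundary of $\ell U$. Each sheet of index $j$ therefore contributes $\kappa^{-1}\Pi\operatorname{vol}U+O(\Pi/\ell_*)$ to $N_j$. Summing over the sheets gives (13). ∎

The order of the remainder cannot be lowered in general. Two identical bonds joined in a line have $C_0=0$, since their common vertex forces $p_1=p_2$. They form a single junction, and in a uniform field Theorem 2 for that junction shows that $N_0$ is of order $\ell_1+\ell_2$, which is the order of $\Pi/\ell_*$.

If some $h_v$ vanishes, or two have opposite signs, every solution has a type I bond. Step 1 then gives $N_j=O(\Pi/\ell_*)$.

## V. Applications of the method to critical fields

We now determine which fields support stable solutions, for two classes of networks.

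### Case I: generic Josephson lengths

Assume that there is a branching point and that $\Lambda$ is dense in $\mathbb R^V$. By Kronecker's theorem, density fails only if some nonzero function $\gamma$ on the vertices, vanishing at the ends, has $\lambda_e(\gamma_w-\gamma_v)\in\mathbb Z$ on all bonds. Hence $\Lambda$ is dense for every star with incommensurate $\lambda_e$.

It is also dense if the numbers $1/\lambda_e$ are rationally independent and every bond lies on a cycle or on a path between two ends, as in any tree. Indeed, the increments of $\gamma$ along such a cycle or path add up to zero, and independence forces each of them to vanish.

**Theorem 3.** *Let $V$ be nonempty, $\Lambda$ dense and all $h_v>0$.*

*(a) If $|h_v^2-h_w^2|>d(v,w)$ for two ends, there is no solution for any bond lengths.*

*(b) If $|h_v^2-h_w^2|<d(v,w)$ for all pairs of distinct ends, there are infinitely many stable solutions whenever $\ell_*$ is large enough.*

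*(c) If all $h_v$ are equal, there are infinitely many stable solutions for all bond lengths.*

*Proof.* Part (a) is Eq. (5). For (b) and (c) we first construct solutions on the bonds that satisfy the hypothesis of (P) and all vertex conditions except (3).

In case (b), choose $0<\theta<1$ with $|h_v^2-h_w^2|\le\theta d(v,w)$ for all ends. Use McShane's extension [16],
$$b_v^2=\min_{\text{ends }w}\big[h_w^2+\theta d(v,w)\big].$$
These numbers are positive, equal $h_v^2$ at the ends, and differ by at most $\theta$ across a bond. So for each bond the interval
$$I_e=\big(\max(0,\,b_v^2-1,\,b_w^2-1),\ \min(b_v^2,b_w^2)\big)$$
is nonempty. For $p_e\in I_e$, solve (4) with $\bar\sigma\in(0,\pi)$ at both vertices. Then $0<\vartheta_e<1$. The continuous function $\ell_er_e-\vartheta_e$ takes an integer value as soon as $\ell_e|\rho(I_e)|>2$, where $|\cdot|$ denotes length. This solves (7).

In case (c), take $b_v=h$ at all vertices and use the symmetric single-junction solutions of Ref. [4]. Choose $n\ge0$ with $nT(h^2)<\ell_e\le(n+1)T(h^2)$. With $p=h^2-\sin^2(\sigma/2)$, the function $nT(p)+2\tau(\sigma,p)$ equals $nT(h^2)$ at $\sigma=0$. If $h>1$, it reaches $(n+1)T(h^2-1)>\ell_e$ at $\sigma=\pi$. If $h\le1$, it tends to infinity as $p\to0$. In both cases it equals $\ell_e$ for some $\sigma\in(0,\pi)$ with $p>0$.

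It remains to satisfy (3). By (P), the Neumann problem on each bond is nondegenerate. The solutions therefore continue smoothly when the fields $(b_v)_{v\in V}$ are varied, and the hypothesis of (P) persists. For the corresponding variation $\psi=\delta u$, integration by parts gives
$$2\sum_{v\in V}\delta b_v\,\delta\Phi_v=\sum_e\lambda_eQ_e[\psi]>0\qquad\text{if }\delta b\ne0.$$
So $(b_v)\mapsto\Phi$ is a local diffeomorphism. Its image is open and contains infinitely many points of $2\pi\Lambda$. These give solutions with different vertex fields, all stable by (P). ∎

For stars, Theorems 2 and 3 together cover every choice of the $\lambda_e$.

### Case II: identical junctions

Let all $\lambda_e$ be equal. The flux condition is then $\sum_{e\ni v}\sigma_{ev}\in2\pi\mathbb Z$.

We begin with a bound that holds for all lengths. Suppose that $h_v=h>0$ at all ends and that every branching point has degree at least three. For any open interval $I\subset(\max(0,h^2-1),h^2)$ of length at most $1/4$,
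$$N_0\ge\prod_e\max\big(0,\ \ell_e|\rho(I)|-2\big). \tag{16}$$
Thus the number of stable states is at least exponential in the number of bonds, once the lengths exceed a threshold that does not depend on the graph.

To prove (16), take $p\in I^m$ and a branching point of degree $d$. As $s$ runs from $\max_{e\ni v}p_e$ to $1+\min_{e\ni v}p_e$, the sum $\sum_{e\ni v}2\arcsin\sqrt{s-p_e}$ increases from below $(d-1)\pi/3$ to above $(2d+1)\pi/3$. For $d\ge3$ the closed interval between these two numbers contains a multiple of $2\pi$. Fixing such a multiple gives a state that is continuous in $p$ and has all $\bar\sigma\in(0,\pi)$. Choose $\bar\sigma\in(0,\pi)$ at the ends too, so that $0<\vartheta_e<1$.

Brouwer's theorem now solves (7) whenever $[n_e,n_e+1]\subset\ell_e\rho(I)$ for all $e$. These solutions are distinct for distinct $n$ and stable by (P), which proves (16).

Now let every branching point have degree three. The set of $c\in\mathbb R^3$ for which
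$$S(c)=\begin{pmatrix}1&c_3&c_2\\c_3&1&c_1\\c_2&c_1&1\end{pmatrix}$$
is positive semidefinite is a convex body, known as the elliptope [17]. With $\mathbf 1=(1,1,1)$, define
$$D=\{p\in\mathbb R^3:\ S(2p+t\mathbf 1)\succeq0\ \text{ for some }t\in\mathbb R\}.$$
Write $p|_v$ for the three values of $p$ at a branching point. Let $W$ be the set of vectors $(\eta_v)$, indexed by the ends, for which some $p\in\mathbb R^m$ satisfies
$$p|_v\in D\ \text{ at branching points},\qquad0\le\eta_v-p_e\le1\ \text{ at ends}. \tag{17}$$
Both $D$ and $W$ are convex. Let $P$ be the open set of $p\in(0,\infty)^m$ that satisfy (17) strictly for $\eta_v=h_v^2$, that is, with $p|_v\in\operatorname{int}D$ and strict inequalities.

**Theorem 4.** *Let all $\lambda_e$ be equal, all branching points have degree three, and all $h_v>0$.*

*(a) If $(h_v^2)\notin W$, there is no solution for any bond lengths.*

*(b) If $(h_v^2)\in\operatorname{int}W$, then*
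$$N_j=\binom{\omega}{j}C_0\,\Pi+O(\Pi/\ell_*),\qquad C_0=\int_P\prod_ed\rho(p_e)>0,$$
*where $\omega$ is the number of ends plus twice the number of branching points. In particular, stable solutions exist whenever $\ell_*$ is large enough.*

*Proof.* Three angles with $\sigma_1+\sigma_2+\sigma_3\in2\pi\mathbb Z$ are the angles between three unit vectors in a plane. Their Gram matrix is $S(\cos\sigma)$, which is semidefinite and singular. Conversely, every singular semidefinite $S(c)$ arises in this way and determines $\sigma$ up to an overall sign. Equation (4) says that $\cos\sigma_e=2p_e+t$ with $t=1-2b_v^2$.

The states of a branching point thus correspond to the points where the line $2p+t\mathbf 1$ meets the boundary of the elliptope. In particular, every solution satisfies (17), which proves (a).

For $p\in\operatorname{int}D$ the line passes through the interior of the elliptope and meets the boundary at two values $t_-<t_+$. For almost every such $p$ both matrices have rank two, since only four points $c$ give rank one. Each value then gives two states $\pm\sigma$.

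The least eigenvalue of $S$ is concave in $t$, positive between $t_-$ and $t_+$, and a simple zero eigenvalue at these points. Hence $d\det S/dt$ is positive at $t_-$ and negative at $t_+$. Since $\det S=1+2c_1c_2c_3-\sum c_e^2$ and $c_1c_2-c_3=\sin\sigma_1\sin\sigma_2$, we have
$$\tfrac12\,\frac{d}{dt}\det S=\sin\sigma_1\sin\sigma_2+\sin\sigma_2\sin\sigma_3+\sin\sigma_3\sin\sigma_1.$$
Up to a positive factor, the right side is the determinant of $A_v$ in the variables $\xi_1,\xi_2$. So the states at $t_-$ have indices $0$ and $2$, and both states at $t_+$ have index $1$.

Thus $M_v=(1+z)^2$ almost everywhere in $D$, and $M_v=0$ outside $D$. Theorem 2 gives the formula for $N_j$.

It remains to show that $P$ is nonempty. For small $\epsilon>0$ we can write $h_v^2=(1-\epsilon)\eta_v+\epsilon/2$ with $\eta\in W$. If $p'$ satisfies (17) for $\eta$, then $p=(1-\epsilon)p'$ satisfies it strictly for $(h_v^2)$, because $0\in\operatorname{int}D$.

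To make all entries positive, replace $p_e$ by $\max(p_e,a)$ with $0<a<\min_vh_v^2$. The strict inequalities at the ends are preserved. To check the branching points, note that $\operatorname{int}D$ is convex, is invariant under permutations, and contains the line $\mathbb R\mathbf 1$.

Suppose it contains a point with $p_1\ge p_2\ge p_3$. It then contains $(p_1,\bar p,\bar p)$, where $\bar p=(p_2+p_3)/2$, and therefore $(p_1,a,a)$ for $p_2\le a\le p_1$. By convexity it also contains $(p_1,p_2,a)$ for $p_3\le a\le p_2$. Together with $(a,a,a)$ and the original point, these are all possible results of the replacement. The new vector therefore lies in $P$. ∎

As an example, consider a single Y-junction. We have $S(c_1,c,c)\succeq0$ exactly when $2c^2-1\le c_1\le1$. Since $p_1-p_2=(c_1-c)/2$, the point $(p_1,p_2,p_2)$ lies in $D$ exactly when $-9/16\le p_1-p_2\le1$.

For $h_2=h_3$, symmetry and convexity allow us to take $p_2=p_3$ in (17). The critical fields are therefore given by
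$$-\frac{25}{16}\le h_1^2-h_2^2\le2.$$
Outside this range no static state exists. Strictly inside it, for positive fields, every sufficiently long junction has stable states. The range is not symmetric, in contrast to the range $|h_1^2-h_2^2|\le2$ that Theorem 3 gives for incommensurate junctions.

The same calculation shows that $D$ contains the vertices of the cube $[0,9/16]^3$, and hence the cube. If $0<h_e\le3/4$ on all three bonds, then $P=\prod_e(0,h_e^2)$, and the count takes the closed form
$$N_j=\binom5j\prod_{e=1}^3\frac{\ell_e\sqrt{1+h_e^2}}{2K\big(1/\sqrt{1+h_e^2}\big)}+O(\Pi/\ell_*).$$

## VI. Conclusions

We have analyzed the stationary sine-Gordon equation on general finite graphs, without relations between the bond lengths or a common elliptic modulus. Stability is decided by an explicit finite quadratic form whenever the field is nonzero at the vertices. For commensurate Josephson lengths, the number of solutions of each index is determined to leading order by local problems at the vertices. For generic Josephson lengths, and for networks of identical Y-junctions, we have found the exact boundary between positive fields that admit no static state and those that admit stable states on all sufficiently long bonds.

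Two questions are left open. For vanishing fields or fields of mixed sign, we have only an upper bound on the number of solutions. For commensurate networks other than those of Theorem 4, Eq. (13) shows when $C_0>0$, but we have not proved that this gives the full range of fields with stable states.

## References

[1] K. Nakajima, Y. Onodera and Y. Ogawa, J. Appl. Phys. **47**, 1620 (1976).

[2] V. G. Kogan, J. R. Clem and J. R. Kirtley, Phys. Rev. B **61**, 9122 (2000).

[3] C. S. Owen and D. J. Scalapino, Phys. Rev. **164**, 538 (1967).

[4] S. V. Kuplevakhsky and A. M. Glukhov, Phys. Rev. B **73**, 024513 (2006).

[5] S. V. Kuplevakhsky and A. M. Glukhov, Phys. Rev. B **76**, 174515 (2007).

[6] K. Sabirov, S. Rakhmanov, D. Matrasulov and H. Susanto, arXiv:1612.00239; Phys. Lett. A **382**, 1092 (2018).

[7] D. Matrasulov, K. Sabirov, D. Babajanov and H. Susanto, arXiv:1909.01706.

[8] J. Angulo Pava and R. G. Plaza, arXiv:2006.12398, arXiv:2101.02173 and arXiv:2104.09911.

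[9] J. Angulo Pava and R. G. Plaza, arXiv:2502.16726.

[10] C. J. K. Knight, G. Derks, A. Doelman and H. Susanto, J. Differential Equations **254**, 408 (2013); C. J. K. Knight and G. Derks, arXiv:1411.5277.

[11] R. Delabays, T. Coletta and P. Jacquod, arXiv:1512.04266.

[12] J. C. Bronski, L. DeVille and M. J. Park, arXiv:1111.5302.

[13] H. Davenport, J. London Math. Soc. **26**, 179 (1951); F. Barroero and M. Widmer, Int. Math. Res. Not. **2014**, 4932.

[14] L. van den Dries and C. Miller, Israel J. Math. **85**, 19 (1994); L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Chapters 3 and 7.

[15] G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000).

[16] E. J. McShane, Bull. Amer. Math. Soc. **40**, 837 (1934).

[17] M. Laurent and S. Poljak, Linear Algebra Appl. **223/224**, 439 (1995).
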